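\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\D{{\bf D}}
\def\G{\mathcal{G}}
\def\S{\mathcal{S}}
\def\M{\mathcal{M}}
\def\R{\mathbb{R}}

\begin{document}

\title[Envelopes and earthquakes for the solenoid]{Envelopes and the earthquake theorem for the universal hyperbolic solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of \v Sari\'c's theorem that two hyperbolic metrics on the universal hyperbolic solenoid $\S$ are joined by a unique earthquake. The boundary value of an earthquake is the upper envelope of the M\"obius maps attached to its strata, and one inequality for this envelope gives all the continuity that is needed. No theorem about earthquakes is assumed. We also show that the weak* and Fr\'echet notions of transverse continuity agree on $\S$, and we determine how the latter must be read for metrics which are not transversely locally constant.
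\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Sul} formed the universal hyperbolic solenoid $\S$ from the tower of all finite covers of a closed hyperbolic surface, and began the study of its Teichm\"uller space $T(\S)$. By Candel's uniformization theorem \cite{Ca}, the points of $T(\S)$ are represented by transversely continuous hyperbolic metrics. Thurston \cite{Th} proved that each orientation preserving homeomorphism of the circle is the boundary value of an earthquake of the disk. \v Sari\'c \cite{Sa} carried this over to the solenoid, and we give a new proof of his result.

\vskip .2 cm

\paragraph{\bf Theorem 5.1} {\it Let $X$ be the solenoid with an arbitrary hyperbolic metric.

(a) For each measured lamination $\mu$ on $X$, the leafwise earthquakes with measure $\mu$ define a map $E_\mu$ of $X$ onto a hyperbolic solenoid $Y$. There is a differentiable quasiconformal map $X\to Y$ with the same boundary values as $E_\mu$ on every leaf.

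(b) Every point of $T(\S)$ is obtained from $X$ in this way for exactly one $\mu$.}

\vskip .2 cm

\paragraph{\bf Corollary 5.2} {\it The resulting bijection $ML(X)\to T(\S)$ is a homeomorphism.}

\vskip .2 cm

One term in the statement needs care. In \cite{Sa}, a measured lamination must vary continuously in the Fr\'echet topology when nearby leaves are identified by isometries. We ask for weak* continuity. The two conditions agree for transversely locally constant metrics, and they agree for all metrics if leaves are identified by the marking (Section 4). With isometric identifications and a general metric, the condition of \cite{Sa} is stronger than ours. Part (a) then still applies, but part (b) is false (Example 5.3), so this adjustment is necessary.

\vskip .2 cm

The proof in \cite{Sa} rests on four results about the disk: Thurston's theorem; the equivalence between bounded measures and quasisymmetric maps; a convergence theorem for uniformly bounded earthquakes \cite{Sa1}; and the fact that quasisymmetric convergence implies Fr\'echet convergence of the measures. Miyachi and \v Sari\'c \cite{MS} later proved the converse of the last fact. They also remarked that their methods give a weak* version, which is our Theorem 3.5.

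\vskip .2 cm

We use none of these results. Let $g(z)$ be the M\"obius map which an earthquake applies to the stratum of $z$, lifted to the real line, and put $h=\sup_z g(z)$. Then
$$
h(x)\leq g(z)(y)\leq h(y)
$$
whenever $z$ lies in the half-plane bounded by the arc $[x,y]$. Thus $h$ and $g$ control each other. Convergence passes between the disk and the circle in both directions, with no estimate near the boundary and no uniform bound on the measures. Quasisymmetry plays no role, and the Fr\'echet topology enters only in the comparison of definitions. Thurston's theorem is recovered along the way. A reader who grants it, as \cite{Sa} does, may skip Lemma 3.4, Steps 2 and 3 of Theorem 3.5, and Proposition 3.6. Our only tools beyond standard analysis and hyperbolic geometry are the barycentric extension and the compactness of quasiconformal maps, both also used in \cite{Sa}.

\vskip .2 cm

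Several ingredients are borrowed. M\"obius maps touching a circle homeomorphism from one side are the basis of Thurston's proof, and they are the support planes in the anti-de Sitter proof \cite{DS}. Envelopes also appear in McMullen's recent preprint \cite[\S 2]{Mc}, and we claim no priority for the envelope itself. The earthquake cocycle and its convergence go back to Epstein and Marden \cite{EM}. The computation in Lemma 3.1 is a variant of the cosine formula in \cite{Ker}. The passage through finite earthquakes is due to Gardiner, Hu and Lakic \cite{GHL}. The rescaling in Lemma 3.4, and the use of compactness and uniqueness to invert the correspondence, are adapted from \cite{Sa1}. The construction of $Y$ by barycentric extension follows \cite{Sa}. We do not treat the results of \cite{Sa} on Thurston's boundary.

\section{Preliminaries}

\subsection{The universal hyperbolic solenoid}

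Let $G$ be a Fuchsian group uniformizing a closed surface. Let $T$ be its profinite completion, with a bi-invariant metric. Then $\S=(\D\times T)/G$, where $A(z,t)=(Az,tA^{-1})$.

We describe marked hyperbolic solenoids $f:\S\to X$ in the universal cover, as in \cite[\S 5]{Sa}. Uniformizing each leaf by the exponential map at $f(0,t)$ presents $X$ as the quotient of $\D\times T$ by an action
$$
A(z,t)=(A_X(t)z,\ tA^{-1}),\qquad A\in G,
$$
where $A_X(t)$ is a M\"obius map depending continuously on $t$. This action has a compact fundamental set. The metric is {\it transversely locally constant} (TLC) if it is lifted from a closed surface.

A {\it smooth map} $F:X\to Y$ is a family of orientation preserving diffeomorphisms $F_t$ of $\D$, continuous in $t$ for the $C^\infty$-topology on compact sets, such that
\begin{equation}\label{equiv}
F_{tA^{-1}}\circ A_X(t)=A_Y(t)\circ F_t .
\end{equation}
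The marking $f$ is such a map. The dilatation of $F_t$ at $z$ is a continuous invariant function of $(z,t)$, so it is bounded. Hence every smooth map is a differentiable quasiconformal map. By the compactness of $K$-quasiconformal self-maps of the closed disk \cite{LV}, its boundary values $\partial F_t$ are continuous in $t$ for the uniform topology.

Two smooth maps are homotopic if and only if they have the same boundary values. Indeed, a homotopy lifts equivariantly and so moves points a bounded distance. In the other direction, the geodesic homotopy is equivariant. Recall that $f:\S\to X$ and $f':\S\to X'$ define the same point of $T(\S)$ when $f'\circ f^{-1}$ is homotopic to a conformal map. Therefore
\begin{equation}\label{teich}
[f]=[f']\iff \partial f'_t\circ\partial f_t^{-1}\ \mbox{is M\"obius for every } t.
\end{equation}
The Teichm\"uller distance from $[f]$ to $[f']$ is the infimum of the logarithms of the maximal dilatations of smooth maps homotopic to $f'\circ f^{-1}$.

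\subsection{Measured laminations in the unit disk}

A {\it measured lamination} $\mu$ is a positive Radon measure on the space $\G(\D)$ of geodesics whose support consists of disjoint geodesics, the {\it leaves}. The {\it strata} are the leaves and the components of the complement of their union. The closure of a stratum is the convex hull of its ideal points.

We write $\mu[z,w]$ for the mass of the geodesics meeting the segment $[z,w]$. We call $\mu$ {\it bounded} if $\|\mu\|=\sup\{\mu[z,w]:d(z,w)=1\}$ is finite. A point of $\D$ is {\it regular} if it lies on no atom of $\mu$. This excludes only countably many geodesics.

Measures carry the weak* topology, which is metrizable. If $\mu_n\to\mu$, then each geodesic in the support of $\mu$ is a limit of leaves of $\mu_n$. So a limit of measured laminations is a measured lamination. A sequence $\mu_n$ has a convergent subsequence as soon as $\mu_n[z,w]$ is bounded for each pair $z,w$ in a dense set. This is because all geodesics in a given compact set cross one large polygon.

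An {\it earthquake} is a bijection $E$ of $\D$ which is an isometry on each stratum of a lamination, subject to the following condition. For strata $A,B$, the map $(E|_A)^{-1}\circ E|_B$ is a translation, possibly trivial, whose axis weakly separates $A$ from $B$ and which moves $B$ to the left as seen from $A$. The {\it measure} of $E$ gives a segment the limit of the sums of these translation lengths over fine subdivisions.

\subsection{The Fr\'echet topology and the barycentric extension}

Fix $0<\nu\leq1$. Let $\Phi_\nu$ be the set of functions on $\G(\D)$ supported in the box $(1,i)\times(-1,-i)$ whose $\nu$-H\"older norm (which includes the supremum) is at most $1$. The {\it Fr\'echet topology} is given by the norms
$$
\|\lambda\|_\nu=\sup\Big\{\Big|\int\varphi\circ B\,d\lambda\Big| :\ \varphi\in\Phi_\nu,\ B\in PSL_2(\R)\Big\}.
$$
For positive measures, Fr\'echet convergence implies weak* convergence, by a partition of unity.

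We use the following theorem of Douady and Earle \cite[Theorem 1 and Proposition 2]{DE}. Each orientation preserving homeomorphism $h$ of $S^1$ has a continuous extension $ex(h)$ which is a diffeomorphism of $\D$. It satisfies $ex(B\circ h\circ A)=B\circ ex(h)\circ A$ for M\"obius maps $A,B$. The map $h\mapsto ex(h)$ is continuous from the uniform topology to the $C^\infty$-topology on compact sets.

\section{Envelopes in the unit disk}

Write $S^1=\R/2\pi\mathbb{Z}$, and lift circle maps to increasing maps of $\R$. The lifts of M\"obius maps form the universal cover $\M$ of $PSL_2(\R)$, which also acts on $\D$.

\vskip .2 cm

Fix a measured lamination $\mu$ and points $z,w\in\D$. Order the leaves meeting $[z,w]$ in a single point from $z$ to $w$, and halve the mass of a leaf through $z$ or $w$. Let $m=m(z,w)$ be the total mass. It equals $\mu[z,w]$ if $z$ and $w$ are regular. For $0<s<m$, let $\ell(s)$ be the first leaf at which the accumulated mass reaches $s$. Let $V(s)$ generate the unit speed translation along $\ell(s)$ to the left as seen from $z$. As a vector field on the circle, $V(s)$ is positive on the arc beyond $\ell(s)$ and negative on the arc before it. Solve
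$$
\frac{d}{ds}c_s=c_s\,V(s),\qquad c_0=id,
$$
in $\M$, and put $c(z,w)=c_m$. For finitely many leaves this is the usual composition of translations.

Consider a triangle with vertices $z,w,y$. Each leaf (or half of an atom) counted on its sides cuts off exactly one vertex. Those cutting off a given vertex come first on both sides issuing from it. Hence $c(z,w)=C_zC_w^{-1}$, where $C_z$ and $C_w$ are the contributions of the leaves cutting off $z$ and $w$, and similarly for the other sides. It follows that $c(z,w)c(w,y)=c(z,y)$. So there is a map $g:\D\to\M$ with
$$
g(w)=g(z)\,c(z,w),
$$
unique up to left multiplication by an element of $\M$. We call $g$ a {\it development} of $\mu$. It is constant on each stratum.

For $x\in\R$, the derivative of $c_s(x)$ in $s$ has the sign of $V(s)$ at $x$. An ideal point of the stratum of $w$ lies in the closed arc beyond every $\ell(s)$. Therefore
\begin{equation}\label{max}
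g(z)(x)\leq g(w)(x)\quad\mbox{if $x$ is an ideal point of the stratum of $w$.}
\end{equation}

\paragraph{\bf Lemma 3.1} {\it If $m>0$, then $c(z,w)$ is a translation to the left whose axis weakly separates the strata of $z$ and $w$. Its length $\tau$ satisfies $m\leq\tau\leq m\cosh d(z,w)$.}

\vskip .2 cm

\paragraph{\bf Proof} Let $0<s\leq m$. By the sign rule, $c_s>id$ on the open arc beyond $\ell(s-)$, and $c_s<id$ on the open arc before $\ell(0+)$. So $c_s$ is a translation to the left whose axis lies weakly between these two leaves. In particular the axis meets $[z,w]$ and does not cross $\ell(s)$. Let $d_s\leq d(z,w)$ be its distance to $\ell(s)$.

In $SL_2(\R)$ we have $c_s=\cosh(\tau_s/2)I+2\sinh(\tau_s/2)U_s$, where $\tau_s$ is the translation length and $U_s$ is the unit generator. Moreover $2\,{\rm tr}(U_sV(s))=\cosh d_s$. Taking traces in the differential equation gives $d\tau_s/ds=\cosh d_s$ almost everywhere. Integrate over $(0,m)$. $\Box$

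\vskip .2 cm

Consequently, for regular $z,w$,
\begin{equation}\label{sum}
\mu[z,w]=\lim\sum_i\tau\big(g(z_i)^{-1}g(z_{i+1})\big),
\end{equation}
where the limit is over subdivisions $z_i$ of $[z,w]$ with mesh tending to $0$.

\vskip .2 cm

\paragraph{\bf Lemma 3.2} {\it If $\mu_n\to\mu$ and $z,w$ are regular for $\mu$, then $c_n(z,w)\to c(z,w)$.}

\vskip .2 cm

\paragraph{\bf Proof} We have $m_n(z,p)\to m(z,p)$ for every regular $p\in[z,w]$. So $m_n\to m$, and for almost every $s\in(0,m)$ the point where $\ell_n(s)$ meets $[z,w]$ tends to the point where $\ell(s)$ does. A limit of the $\ell_n(s)$ cannot cross $\ell(s)$, because $\ell(s)$ is itself a limit of leaves of $\mu_n$. Hence $\ell_n(s)\to\ell(s)$. The $V_n(s)$ are uniformly bounded, so $V_n\to V$ in $L^1$ after extension by zero. Gronwall's inequality finishes the proof. $\Box$

\vskip .2 cm

The {\it envelope} of a development $g$ is the function
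$$
h(x)=\sup_{z\in\D}g(z)(x),\qquad x\in\R .
$$
It is nondecreasing and commutes with $x\mapsto x+2\pi$. By (\ref{max}), it equals $g(z)$ at the ideal points of the stratum of $z$. The construction is natural: for $A,B\in\M$, the map $z\mapsto B\,g(Az)\,A$ is a development of $A^*\mu$ with envelope $B\circ h\circ A$.

\vskip .2 cm

\paragraph{\bf Lemma 3.3} {\it (a) If $x<y<x+2\pi$ and $z$ lies in the closed half-plane bounded by the arc $[x,y]$, then
\begin{equation}\label{key}
h(x)\leq g(z)(y)\leq h(y).
\end{equation}
In particular, $h$ is finite and strictly increasing.

(b) Suppose that $\mu_n\to\mu$, and that $g_n(z)\to g(z)$ at one point $z$ regular for $\mu$. Then for each $x$, all limit points of $h_n(x)$ lie in $[h(x-),h(x+)]$.}

\vskip .2 cm

\paragraph{\bf Proof} (a) The point $z$ is in the convex hull of the ideal points of its stratum, so one of them, $p$, lies in $[x,y]$. Then
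$$
h(x)\leq h(p)=g(z)(p)\leq g(z)(y)\leq h(y).
$$
For $y'>y$ we get $h(x)\leq g(z)(y)<g(z)(y')\leq h(y')$.

(b) By Lemma 3.2, $g_n\to g$ at all regular points. Let $x'<x<x''$ be close together. Choose regular points $w'$ and $w''$ in the half-planes bounded by $[x',x]$ and $[x,x'']$. By (\ref{key}),
$$
g_n(w')(x)\leq h_n(x)\leq g_n(w'')(x'').
$$
The outer terms tend to $g(w')(x)\geq h(x')$ and $g(w'')(x'')\leq h(x'')$. $\Box$

\vskip .2 cm

Call $\mu$ {\it complete} if its envelopes are continuous. They are then lifts of circle homeomorphisms. Exactly one of them fixes $0,\pi/2,\pi$, and we denote it by $h_\mu$.

\vskip .2 cm

\paragraph{\bf Lemma 3.4} {\it A bounded measured lamination is complete.}

\vskip .2 cm

\paragraph{\bf Proof} Suppose that $h$ jumps at a point, which we may take to be $0$. Let $A\in\M$ be a translation with attracting fixed point $0$ and repelling fixed points $\pm\pi$. The images of the four points $-\pi,-1,1,2$ under $h\circ A^n$ tend to $h(-\pi)$, $h(0-)$, $h(0+)$, $h(0+)$. Exactly two of these limits coincide on the circle, so the cross-ratio of the images degenerates.

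The laminations $(A^n)^*\mu$ all have the same norm, so a subsequence converges. Let $k$ be an envelope of the limit. By Lemma 3.3(b), there are $B_n\in\M$ such that the limit points of $B_n\circ h\circ A^n(x)$ lie in $[k(x-),k(x+)]$. Since $k$ is strictly increasing, these intervals are disjoint on the circle for our four points. So the cross-ratio does not degenerate, a contradiction. $\Box$

\vskip .2 cm

\paragraph{\bf Theorem 3.5} {\it The map $\mu\mapsto h_\mu$ is a homeomorphism from the complete measured laminations, with the weak* topology, onto the orientation preserving homeomorphisms of $S^1$ fixing $1,i,-1$, with the uniform topology.}

\vskip .2 cm

\paragraph{\bf Proof} Continuity follows from Lemma 3.3(b), since monotone circle maps converging pointwise to a homeomorphism converge uniformly. Steps 2 and 3 below show that the map is bijective. Step 1 and injectivity then show that the inverse is continuous.

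\vskip .1 cm

{\it Step 1. If envelopes $h_n$ of $\mu_n$ converge uniformly to a homeomorphism $k$, then a subsequence of $\mu_n$ converges to a lamination with envelope $k$.}

We claim that $g_n(z)$ is bounded in $\M$ for each $z$. By naturality we may take $z=0$. Then (\ref{key}) gives $h_n(x-\pi)\leq g_n(0)(x)\leq h_n(x)$, and therefore
$$
g_n(0)(x+3\pi/2)-g_n(0)(x)\geq h_n(x+\pi/2)-h_n(x).
$$
The right side is bounded below by a positive constant for large $n$. A divergent sequence of M\"obius maps shrinks some arcs of length $3\pi/2$ to a point. So $g_n(0)$ is bounded in $PSL_2(\R)$, and by the first inequality it is bounded in $\M$.

By Lemma 3.1, $\mu_n[z,w]$ is now bounded whenever $z,w$ are regular for all $\mu_n$. Pass to a subsequence such that $\mu_n\to\mu$ and $g_n(z)$ converges at a point $z$ regular for $\mu$. Let $h$ be the envelope of the development of $\mu$ taking this limit value at $z$. Lemma 3.3(b) gives $h(x-)\leq k(x)\leq h(x+)$ for all $x$. As $k$ is continuous, $h=k$.

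\vskip .1 cm

{\it Step 2. Injectivity.}

Call $\gamma\in\M$ a {\it tangent} to $h$ at $z\in\D$ if $\gamma\leq h$ and $z$ lies in the convex hull of the contact set $\{\gamma=h\}\subset S^1$. If $g$ has envelope $h$, then $g(z)$ is a tangent at $z$. We claim that, off countably many geodesics, there is only one tangent at $z$.

Let $\gamma_1\neq\gamma_2$ be tangents at $z$. If $\gamma_1\geq\gamma_2$ everywhere, then they agree at the two or more contact points of $\gamma_2$. This is impossible, since a nontrivial M\"obius map with two fixed points crosses the identity. By symmetry, $\gamma_1-\gamma_2$ changes sign. So $\gamma_1^{-1}\gamma_2$ is a translation, with fixed points $a,b$ say. The two contact sets lie in the opposite closed arcs $\{\gamma_1\geq\gamma_2\}$ and $\{\gamma_1\leq\gamma_2\}$. As $z$ is in both hulls, $z$ lies on the geodesic $ab$, and $a,b$ are contact points.

At $a$ the maps $\gamma_1,\gamma_2$ have different slopes, and $h\geq\max(\gamma_1,\gamma_2)$. So $a$ is a strict local minimum of $h(x)-rx$ for some rational $r$. The same holds for $b$. A function has only countably many strict local minima, and the claim follows.

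If $h_\mu=h_{\mu'}$, the two developments therefore agree off countably many geodesics. By (\ref{sum}), $\mu[z,w]=\mu'[z,w]$ for all $z,w$ in a dense set of regular points. For a convex quadrilateral with vertices $z_1,\dots,z_4$ in this set,
$$
\mu[z_1,z_3]+\mu[z_2,z_4]-\mu[z_1,z_4]-\mu[z_2,z_3]
$$
is twice the mass of the geodesics crossing both $[z_1,z_2]$ and $[z_3,z_4]$. Letting the vertices tend to the circle, we see that $\mu$ and $\mu'$ agree on all boxes whose boundaries are null for both. Hence $\mu=\mu'$.

\vskip .1 cm

{\it Step 3. Surjectivity.}

Let $k$ be a lifted homeomorphism and let $P=\{x_0<\dots<x_N\}$, where $N\geq 1$ and $x_N<x_0+2\pi$. We construct a finite lamination with an envelope equal to $k$ on $P$. For $a<b$ in $P$, let $T_{ab}^u\in\M$ be the translation of length $u$ which fixes $a,b$ and, for $u>0$, moves $(a,b)$ towards $b$.

Call $(a,b,\gamma)$ {\it admissible} if $\gamma\in\M$ equals $k$ at $a$ and $b$, and $\gamma\leq k$ on $P\cap(a,b)$. An admissible triple $(x_0,x_N,\gamma)$ exists: match $k$ at the two ends, and precompose with $T^{-u}_{x_0x_N}$ for large $u$. Assign this $\gamma$ to the half-plane bounded by $[x_N,x_0+2\pi]$, and proceed recursively.

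Given an admissible $(a,b,\gamma)$ with $P\cap(a,b)$ empty, assign $\gamma$ to the half-plane bounded by $[a,b]$. Otherwise, note that for $x\in(a,b)$ the value $\gamma T_{ab}^u(x)$ increases with $u$ to $k(b)>k(x)$. So there is a first $u\geq0$ for which $\gamma'=\gamma T_{ab}^u$ equals $k$ at some $x\in P\cap(a,b)$. Give the geodesic $ab$ mass $u$, and assign $\gamma'$ to the triangle $axb$. Continue with the admissible triples $(a,x,\gamma')$ and $(x,b,\gamma')$.

The assigned maps form a development of the resulting finite lamination, and its envelope equals $k$ on $P$. As $P$ increases to a dense set, these envelopes converge uniformly to $k$ by monotonicity. Now apply Step 1. $\Box$

\vskip .2 cm

It remains to match our construction with the definition of an earthquake.

\vskip .2 cm

\paragraph{\bf Proposition 3.6} {\it Let $g$ be a development of a complete $\mu$, with envelope $h$. Then $E(z)=g(z)(z)$ is an earthquake with measure $\mu$ which extends continuously to $h$. Any earthquake extending to $h$ equals $E$ off countably many geodesics.}

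\vskip .2 cm

\paragraph{\bf Proof} Since $g(z)=h$ at the ideal points of the stratum of $z$, the map $E$ sends each stratum onto the corresponding stratum of the lamination $h({\rm supp}\,\mu)$. So $E$ is bijective. By Lemma 3.1 and (\ref{sum}), it is an earthquake with measure $\mu$.

Let $z_n\to x\in S^1$. The ideal points of the strata of $z_n$ accumulate at $x$. Along a subsequence, these strata either shrink to $x$ or all meet one compact set. In the first case their images shrink to $h(x)$. In the second case we may assume $g(z_n)\to\gamma$, and then $\gamma(x)=h(x)$. In both cases $E(z_n)\to h(x)$.

Let $E'$ be any earthquake extending to $h$, and let $A$ be one of its strata. The map $(E'|_A)^{-1}\circ h$ fixes the ideal points of $A$. On the ideal points of any other stratum it agrees with a translation to the left, so it moves them weakly counterclockwise within the complementary arcs. Ideal points of strata are dense. Hence a lift of $E'|_A$ is a tangent to $h$ at each point of $A$, and the claim in Step 2 applies. $\Box$

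\section{Measured laminations on the solenoid}

\paragraph{\bf Definition 4.1} A {\it measured lamination} on $X$ is a weak* continuous family $\mu_t$, $t\in T$, of measured laminations on $\D$ such that $\mu_{tA^{-1}}=A_X(t)_*\mu_t$ for all $A\in G$. They form the space $ML(X)$. It has the topology of uniform convergence on $T$, so $\mu^n\to\mu$ means that $\mu^n_{t_n}\to\mu_t$ whenever $t_n\to t$.

\vskip .2 cm

\paragraph{\bf Proposition 4.2} {\it (a) If $\mu\in ML(X)$, then $\sup_t\|\mu_t\|<\infty$.

(b) If $\mu\in ML(\S)$, then $t\mapsto\mu_t$ is continuous in the Fr\'echet topology. The topology of $ML(\S)$ is given by the norms $\sup_t\|\mu_t\|_\nu$.}

\vskip .2 cm

\paragraph{\bf Proof} (a) There is a compact $K\subset\D$ such that the group moves every leafwise unit segment into $K\times T$. The $\mu_t$-mass of the geodesics meeting $K$ is bounded, because $T$ is compact.

(b) Write $PSL_2(\R)=CG$ with $C$ compact. Let $p(\lambda)$ be the supremum defining $\|\lambda\|_\nu$, restricted to $B\in C$. The functions involved are bounded and equicontinuous, with a common compact support. So $\lambda_n\to\lambda$ weak* implies $p(\lambda_n-\lambda)\to0$. By invariance, for $\mu,\mu'\in ML(\S)$,
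$$
\|\mu_t-\mu'_s\|_\nu=\sup_{A\in G}\,p(\mu_{tA^{-1}}-\mu'_{sA^{-1}}).
$$
Take $\mu'=\mu$. The map $t\mapsto\mu_t$ is uniformly continuous for $p$, and right translations are isometries of $T$. This gives the first claim. Taking $s=t$ gives the second, since Fr\'echet convergence implies weak* convergence. $\Box$

\vskip .2 cm

Part (b) applies to every TLC metric in its locally constant charts, with $G$ replaced by the appropriate Fuchsian group. For these metrics, Definition 4.1 therefore agrees with \cite[Definition 4.2]{Sa}. For a general $f:\S\to X$, pulling back by the continuous family $\partial f_t$ identifies $ML(X)$ with $ML(\S)$. So $ML(X)$ consists exactly of the invariant families of bounded measured laminations which are Fr\'echet continuous when leaves are identified by the marking. It also contains all those which are Fr\'echet continuous when leaves are identified by isometries.

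\section{Earthquake theorem}

Fix a marked hyperbolic solenoid $f:\S\to X$.

\vskip .2 cm

\paragraph{\bf Theorem 5.1} {\it (a) For each $\mu\in ML(X)$, the leafwise earthquakes with measure $\mu$ define a map $E_\mu$ of $X$ onto a hyperbolic solenoid $Y$. There is a differentiable quasiconformal map $F:X\to Y$ with the same boundary values as $E_\mu$ on every leaf.

(b) Every point of $T(\S)$ equals $[F\circ f]$ for exactly one $\mu\in ML(X)$.}

\vskip .2 cm

\paragraph{\bf Proof} (a) Each $\mu_t$ is complete, by Proposition 4.2(a) and Lemma 3.4. The circle homeomorphisms $h_t=h_{\mu_t}$ are continuous in $t$ by Theorem 3.5. By naturality, $h_{tA^{-1}}\circ A_X(t)$ and $h_t$ are both envelopes for $\mu_t$. So
$$
A_Y(t):=h_{tA^{-1}}\circ A_X(t)\circ h_t^{-1}
$$
is a M\"obius map, and it is continuous in $t$.

The diffeomorphisms $F_t=ex(h_t)$ are continuous in $t$ and satisfy (\ref{equiv}). Thus $(z,t)\mapsto(F_t(z),t)$ conjugates the action defining $X$ to the action by the maps $A_Y(t)$. The quotient by the latter is a hyperbolic solenoid $Y$. The map $F:X\to Y$ is smooth, hence quasiconformal.

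Let $E_t$ be the earthquake of Proposition 3.6 with measure $\mu_t$ and boundary value $h_t$. The maps $E_{tA^{-1}}\circ A_X(t)$ and $A_Y(t)\circ E_t$ come from developments of $\mu_t$ with the same boundary value, so they are equal. Hence the $E_t$ descend to $E_\mu:X\to Y$.

(b) Given $f':\S\to X'$, put $k_t=\partial f'_t\circ\partial f_t^{-1}$. By (\ref{teich}), $[F\circ f]=[f']$ if and only if each $h_{\mu_t}$ is $k_t$ followed by a M\"obius map. By Theorem 3.5, this condition holds for exactly one complete $\mu_t$, and $\mu_t$ is continuous in $t$. Since $k_{tA^{-1}}\circ A_X(t)=A_{X'}(t)\circ k_t$, the laminations $A_X(t)^*\mu_{tA^{-1}}$ and $\mu_t$ have the same envelopes. They are therefore equal, and $\mu\in ML(X)$. $\Box$

\vskip .2 cm

\paragraph{\bf Corollary 5.2} {\it The map $\mu\mapsto[F\circ f]$ is a homeomorphism of $ML(X)$ onto $T(\S)$.}

\vskip .2 cm

\paragraph{\bf Proof} By Theorem 3.5, $\mu^n\to\mu$ if and only if $h^n_{t_n}\to h_t$ whenever $t_n\to t$. In that case $F^n_{t_n}\to F_t$ in the $C^\infty$-topology. So the dilatation of $F^n\circ F^{-1}$ tends to $1$ uniformly on a compact fundamental set, hence everywhere.

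Conversely, suppose that the Teichm\"uller distance tends to $0$. Then the maps $h^n_t\circ h_t^{-1}$ have $K_n$-quasiconformal extensions, with $K_n\to1$ independent of $t$. They fix three points, so they tend to the identity uniformly in $t$. Thus $h^n_{t_n}\to h_t$ whenever $t_n\to t$. $\Box$

\vskip .2 cm

We end by showing that part (b) of Theorem 5.1 fails if Fr\'echet continuity is required for isometric identifications of leaves. The example uses the fact, pointed out in \cite{MS}, that Dirac masses on nearby geodesics are not Fr\'echet close.

\vskip .2 cm

\paragraph{\bf Example 5.3} Let $\ell_0$ be a lift of a nonseparating simple closed geodesic $\alpha$ on $\D/G$. Algebraic intersection with $\alpha$ is a surjection $G\to\mathbb{Z}$ which kills the stabilizer of $\ell_0$. It extends to a continuous surjection $\chi$ of $T$ onto the $2$-adic integers. Choose a continuous injection $u$ of the $2$-adic integers into $[1,2]$. On the leaf $t$, give $A\ell_0$ the mass $u(\chi(tA))$. This defines an element of $ML(\S)$. Let $X$ be the result of the earthquake along it, with boundary values $h_t$. Let $\mu\in ML(X)$ give mass $1$ to each geodesic $h_t(A\ell_0)$.

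Earthquakes are isometric on gaps. So distinct leaves of $\mu_t$ are at distance at least some $r>0$, independent of $t$. Suppose that $\|\mu_s-\mu_t\|_1$ is small enough. Testing against translates of a fixed bump function shows that each point on a leaf of either lamination is within $r/3$ of a leaf of the other. By connectedness, the same leaf serves along the whole geodesic, so the two geodesics coincide. Thus $\mu_s=\mu_t$. If $t\mapsto\mu_t$ were Fr\'echet continuous, it would take finitely many values, and only countably many distances between leaves would occur.

Let $\ell_1,\ell_2\neq\ell_0$ be boundary leaves of the two gaps adjacent to $\ell_0$, one on each side. The distance between $h_t(\ell_1)$ and $h_t(\ell_2)$ is a real analytic function of the shear $u(\chi(t))$ along $\ell_0$. This function is not constant, since it tends to infinity with the shear. So the distance takes uncountably many values.

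Hence $t\mapsto\mu_t$ is not Fr\'echet continuous for any isometric identification of the leaves. By the uniqueness in Theorem 5.1, no other measured lamination joins $X$ to $E_\mu(X)$. $\Box$

\begin{thebibliography}{GHL}

\bibitem[Ca]{Ca} A. Candel, {\it Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 489--516.

\bibitem[DS]{DS} F. Diaf and A. Seppi, {\it The Anti-de Sitter proof of Thurston's earthquake theorem}, arXiv:2306.03631.

\bibitem[DE]{DE} A. Douady and C. J. Earle, {\it Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, {\it Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[GHL]{GHL} F. P. Gardiner, J. Hu and N. Lakic, {\it Earthquake curves}, Contemp. Math. 311 (2002), 141--195.

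\bibitem[Ker]{Ker} S. Kerckhoff, {\it The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[LV]{LV} O. Lehto and K. I. Virtanen, {\it Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[Mc]{Mc} C. T. McMullen, {\it Differential and algebraic geometry of earthquakes}, preprint, July 2026.

\bibitem[MS]{MS} H. Miyachi and D. \v Sari\'c, {\it A Fr\'echet topology on measured laminations and earthquakes in the hyperbolic plane}, arXiv:1006.0941.

\bibitem[Sa]{Sa} D. \v Sari\'c, {\it Earthquakes and Thurston's boundary for the Teichm\"uller space of the universal hyperbolic solenoid}, arXiv:math/0610496.

\bibitem[Sa1]{Sa1} D. \v Sari\'c, {\it Bounded earthquakes}, arXiv:math/0610331.

\bibitem[Sul]{Sul} D. Sullivan, {\it Linking the universalities of Milnor--Thurston, Feigenbaum and Ahlfors--Bers}, in Topological methods in modern mathematics, Publish or Perish, 1993, 543--564.

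\bibitem[Th]{Th} W. P. Thurston, {\it Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112, 1986, 91--112.

\end{thebibliography}

\end{document}
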